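\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}

\title{Moduli of linear slices of hypersurfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Patel, Riedl and Tseng that the hyperplane sections of a smooth hypersurface of degree $d\geq n+3$ in $\PP^n$ have maximal variation. The proof differentiates a single linear syzygy, and it works for all $d\geq 5$. The same idea recovers their theorems on plane curves and on $k$-plane sections, extending the latter from $k\geq 2n/3$ to $k\geq n/2$. An appendix treats quartics and cubics.
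\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a complex hypersurface of degree $d$, with $n\geq2$. For $1\leq k\leq n-1$, slicing $X$ by $k$-planes defines a map to moduli
\begin{align*}
\phi_k:\mathbb{G}(k,n)&\dashrightarrow \PP H^0(\OO_{\PP^k}(d))\git SL_{k+1}\\
[\Lambda]&\mapsto[\Lambda\cap X].
\end{align*}
We write $\phi=\phi_{n-1}$. The map $\phi_k$ has \emph{maximal rank} if its image has the same dimension as its source or its target. This holds in particular when $\phi_k$ is \emph{generically finite}, by which we always mean generically finite onto its image.

The problem of proving maximal rank for {\sl every} smooth $X$ was raised by Harris, Mazur and Pandharipande \cite{HMP98}. Smooth plane curves of degree at least $5$ had been treated by Aluffi and Faber \cite{AF93}. In arbitrary dimension, Patel, Riedl and Tseng \cite[Theorem 1.3]{PRT24} proved that $\phi$ has maximal rank when $d\geq n+3$. Beauville \cite{Bea25a,Bea25b} recast the problem as a case of the weak Lefschetz property for the Jacobian ring. For $n\geq3$, the bound has since been lowered to $d\geq n+2$ by Beorchia and Mir\'o-Roig \cite{BM25}, to $d\geq n+1$ by Bricalli and Pirola \cite{BP26}, and to $d\geq4$ by Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN26}.

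Our main purpose is to give a simple proof of the following known statement. As $n+3\geq5$, it contains the theorem of Patel, Riedl and Tseng.

\begin{theorem}\label{thm:hyp}
For every smooth hypersurface $X\subset\PP^n$ of degree $d\geq5$, the map $\phi$ is generically finite.
\end{theorem}

Until its last line, the proof needs only the general hyperplane section to be smooth. It therefore also recovers the theorem on plane curves \cite[Theorem 1.2]{PRT24}, and it answers \cite[Question 1.1]{PRT24} for hypersurfaces of degree at least $5$ with isolated singularities. For such hypersurfaces, Ilardi, Nasrollah Nejad and Tafazolian \cite{INT26} reached the same conclusion assuming a Lefschetz property.

\begin{theorem}\label{thm:aut}
Let $X$ be a reduced plane curve, or a hypersurface of degree $d\geq5$ with isolated singularities. If the group of projective automorphisms of $X$ is finite, then $\phi$ has maximal rank.
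\end{theorem}

As in \cite[Section 4]{PRT24}, a non-reduced plane curve is to be replaced by its reduction.

For slices of higher codimension, \cite[Theorem 1.4]{PRT24} gives maximal rank when $k\geq 2n/3$ and $d\geq n+3$. One further step in our argument gives a larger range.

\begin{theorem}\label{thm:k}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$. If $k\geq n/2$ and $d\geq 2(n-k)+3$, then $\phi_k$ is generically finite.
\end{theorem}

In Appendix \ref{app}, we extend Theorem \ref{thm:hyp} to quartics with $n\geq3$, as in \cite{BMMN26}, and to cubics with $n\geq5$, for which we know of no earlier proof. We do not address the results of \cite{PRT24} on smaller $k$ and on rational curves, or the remark there about log canonical pairs.

\subsection{Methods}
If $\phi$ is not generically finite, the partial derivatives of the equation of $X$ satisfy a linear syzygy $b$ on a general hyperplane. Differentiating $b$ as the hyperplane turns about a point gives a quadratic syzygy $Db$. Eliminating the last entry between $b$ and $Db$ leaves a cubic relation on a regular sequence of forms of degree $d-1\geq4$, and such a relation is zero. So the direction of $b$ at a point does not depend on the hyperplane, and $b$ comes from a syzygy on $\PP^n$. A smooth hypersurface has none of such low degree.

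For comparison, the proof in \cite{PRT24} combines Guenancia's semistability theorem for the log tangent sheaf with a generalized Grauert--M\"ulich theorem, which rests on relative Harder--Narasimhan filtrations and the Mehta--Ramanathan theorem. The proof in \cite{BM25} also uses stability of vector bundles, and that in \cite{BP26} uses Hodge theory and the Picard--Lefschetz formula. The closest to ours is the proof in \cite{BMMN26}. It realizes the Jacobian ring as the Hartshorne--Rao module of a union of two curves, and then applies monodromy and the Socle Lemma of Huneke and Ulrich \cite{HU93}. Theorems \ref{thm:hyp}--\ref{thm:k} are proved here without any of these tools.

Several of our ingredients are borrowed. The passage to syzygies is a coordinate form of \cite[Lemma 2.1]{PRT24} and of Beauville's criterion. Differentiating along the planes through a point in order to descend to $\PP^n$ is the idea of the standard proof of Grauert--M\"ulich \cite{OSS80}, brought to this problem in \cite{PRT24}. Elimination between two relations of low degree appears in \cite[Section 4]{BMMN26}. The simplification comes from applying the elimination directly to a syzygy and its own derivative.

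\section{Preliminaries}

In this section, we fix coordinates and translate the problem into one about syzygies.

\subsection{Notation and conventions}
We work over $\CC$. Let $X=V(F)$ have degree $d\geq3$, and write $\nabla F=(F_0,\dots,F_n)$ for the vector of partial derivatives. We assume that the general $k$-plane section of $X$ is smooth; in all our theorems this follows from Bertini's theorem.

Put $c=n-k$, and write points of $\CC^{n+1}$ as $x=(w,z)$ with $w=(w_0,\dots,w_k)$ and $z\in\CC^c$. As $A$ runs through the $c\times(k+1)$ matrices, the planes $\Lambda_A=\{z=Aw\}$ fill a dense open subset of $\mathbb{G}(k,n)$. We choose the coordinates so that $X\cap\Lambda_0$ is smooth, and we set
\[
f=(f_0,\dots,f_n)=\nabla F(w,Aw).
\]

\subsection{Syzygies}\label{sub:syz}
We use one standard fact from commutative algebra \cite[Chapters 17 and 18]{Eis95}. If $p+1$ forms of degree $d-1$ have no common zero on $\PP^p$, then they are a regular sequence, and their relations are generated by the Koszul relations. In particular,
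\begin{equation}\label{koszul}
\text{such forms satisfy no nonzero relation with coefficients of degree less than $d-1$.}
\end{equation}

A \emph{syzygy of degree $m$} on a linear subspace $P\subset\PP^n$ is a vector $s=(s_0,\dots,s_n)$ of forms of degree $m$ on $P$ with $s\cdot\nabla F|_P=0$. The forms $f_0,\dots,f_k$ have no common zero on $\PP^k$ when $A=0$, because $X\cap\Lambda_0$ is smooth. The same then holds for general $A$. So for general $A$,
\begin{equation}\label{last}
\text{a syzygy on $\Lambda_A$ of degree less than $d-1$ is zero if its last $c$ entries are zero.}
\end{equation}

A \emph{family of syzygies} of degree $m$ is a vector $b\in\CC[A,w]^{n+1}$, homogeneous of degree $m$ in $w$, with $b\cdot f=0$. If the general $k$-plane carries a nonzero syzygy of degree $m$, then there is a nonzero family of degree $m$. Indeed, the syzygies on $\Lambda_A$ form the kernel of a matrix with entries in $\CC[A]$, so we may take a kernel vector over $\CC(A)$ and clear denominators.

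\subsection{The map to moduli}
Consider the parametrized slicing map
\[
\Phi:\Hom(\CC^{k+1},\CC^{n+1})\to H^0(\OO_{\PP^k}(d)),\qquad \iota\mapsto F\circ\iota.
\]
Its derivative is $d\Phi_\iota(s)=s\cdot(\nabla F\circ\iota)$. Thus, for injective $\iota$, the kernel of $d\Phi_\iota$ is the space of linear syzygies on the image of $\iota$.

\begin{lemma}\label{lem:moduli}
If $\phi_k$ is not generically finite, then the general $k$-plane carries a nonzero linear syzygy.
\end{lemma}

\begin{proof}
Smooth hypersurfaces of degree at least $3$ are GIT stable \cite[Chapter 4]{MFK94}, so two smooth slices with the same image in moduli are projectively equivalent. Hence, for general $\iota$, infinitely many $k$-planes have a parametrization $\iota'$ with $F\circ\iota'=F\circ\iota$. So $\Phi$ is not generically finite, and $d\Phi$ is nowhere injective.
\end{proof}

\section{Lifting syzygies}\label{sec:lift}

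This section proves the following proposition, which takes the place of Grauert--M\"ulich.

\begin{proposition}\label{prop:lift}
Let $k=n-1$ and $2m+1<d-1$. If the general hyperplane carries a nonzero syzygy of degree $m$, then $\PP^n$ carries a nonzero syzygy of degree at most $m$.
\end{proposition}

We first observe that it is enough to lift the direction of the syzygy.

\begin{lemma}\label{lem:degree}
Let $\sigma:\PP^n\dashrightarrow\PP^n$ be a rational map and let $p\geq1$. If the restriction of $\sigma$ to a general $p$-plane is given by a nonzero syzygy of degree $m$, then $\PP^n$ carries a nonzero syzygy of degree at most $m$.
\end{lemma}

\begin{proof}
Write $\sigma=[s_0:\dots:s_n]$, where the forms $s_i$ have no common factor. Their common zeros have codimension at least $2$, so they still have no common factor on a general $p$-plane $P$. The given syzygy is therefore a polynomial multiple of $s|_P$. It follows that $\deg s\leq m$, and that $s\cdot\nabla F$ vanishes on the general $P$, hence everywhere.
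\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Let $b$ be a nonzero family of syzygies of degree $m$. By \eqref{last}, $b_n\neq0$. Write $A=(a_0,\dots,a_{n-1})$, and consider the derivations
\[
D_j=w_0\frac{\partial}{\partial a_j}-w_j\frac{\partial}{\partial a_0},\qquad 1\leq j\leq n-1.
\]
They kill $w$ and $z=Aw$, so they kill $f$. Applying $D_j$ to $b\cdot f=0$ shows that $D_jb$ is a family of syzygies of degree $m+1$. Then $b_nD_jb-(D_jb_n)b$ is a family of syzygies of degree $2m+1<d-1$ with last entry zero. By \eqref{last},
\begin{equation}\label{key}
b_nD_jb-(D_jb_n)b=0,\qquad\text{that is,}\qquad D_j(b/b_n)=0.
\end{equation}

Now $\CC(A,w)=\CC(w,z,a_1,\dots,a_{n-1})$, and in the latter variables $D_j=w_0\,\partial/\partial a_j$. So the entries of $b/b_n$ are rational functions of $x=(w,z)$ alone, homogeneous of degree $0$. They define a rational map $\PP^n\dashrightarrow\PP^n$ whose restriction to a general $\Lambda_A$ is given by $b(A,\cdot)$. Lemma \ref{lem:degree} finishes the proof.
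\end{proof}

\section{Hyperplane sections and plane curves}

We now deduce the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Suppose $\phi$ is not generically finite. Since $3<d-1$, Lemma \ref{lem:moduli} and Proposition \ref{prop:lift} give a nonzero syzygy of degree at most $1$ on $\PP^n$. But $X$ is smooth, so $F_0,\dots,F_n$ have no common zero, and this contradicts \eqref{koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Plane curves of degree at most $2$ have infinitely many projective automorphisms, and for plane cubics the target of $\phi$ is a point. So let $d\geq4$, and suppose $\phi$ does not have maximal rank.

It suffices to find a nonzero syzygy of degree at most $1$ on $\PP^n$. After multiplying by a linear form if necessary, we then have a nonzero matrix $B$ with $(Bx)\cdot\nabla F=0$. The matrices $\exp(tB)$ preserve $F$, and $B$ is not scalar by Euler's formula, so they give infinitely many projective automorphisms of $X$.

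\textbf{Case $d\geq5$.} Apply Lemma \ref{lem:moduli} and Proposition \ref{prop:lift} with $m=1$.

\textbf{Case $d=4$, $n=2$.} The target of $\phi$ is a curve, so $\phi$ is constant. Then $\Phi$ maps a $6$-dimensional space into the closure of one $GL_2$-orbit, so a general line carries two linearly independent linear syzygies $s,s'$. By \eqref{last}, the linear forms $s_2,s_2'$ are independent, and $s_2s'-s_2's=0$. Hence $s/s_2$ is a nonzero syzygy of degree $0$. Apply Proposition \ref{prop:lift} with $m=0$.
\end{proof}

\section{Sections by $k$-planes}

In this section we prove Theorem \ref{thm:k}. Thus $X$ is smooth, $k\geq c$, and $2c+1<d-1$. When $c>1$, our argument no longer shows that the direction of a linear syzygy at a point is independent of the plane. We work instead with the span of all these directions.

Elimination is now done by Cramer's rule. Let $s^1,\dots,s^r$ be syzygies on a linear subspace $P$ whose degrees add up to $m$. Let $N\subset\CC^{n+1}$ be the common kernel of independent functionals $\lambda_1,\dots,\lambda_{r-1}$. Expanding along the first row, we see that
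\begin{equation}\label{cramer}
s_N=\det\begin{pmatrix}
s^1&\cdots&s^r\\
\lambda_1(s^1)&\cdots&\lambda_1(s^r)\\
\vdots&&\vdots\\
\lambda_{r-1}(s^1)&\cdots&\lambda_{r-1}(s^r)
\end{pmatrix}
\end{equation}
is a syzygy of degree $m$ with values in $N$. If the vectors $s^i(x)$ are independent and their span meets $N$ in a line, then the last $r-1$ rows have full rank at $x$, so $s_N(x)$ spans that line.

\begin{lemma}\label{lem:rank}
On a $p$-plane $P$, any $n-p+1$ syzygies whose degrees add up to less than $d-1$ have linearly dependent values at every point.
\end{lemma}

\begin{proof}
Let $N$ be spanned by $p+1$ general vectors $v_0,\dots,v_p\in\CC^{n+1}$. The partials of $F$ have no common zero, so the $p+1$ general combinations $v_i\cdot\nabla F$ have none on $P$. If the syzygies were independent at some point, then $s_N$ would be a nonzero relation among these forms, contradicting \eqref{koszul}.
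\end{proof}

Let $b$ be a nonzero family of linear syzygies. For $x=(w,z)$ with $w_0\neq0$, put
\[
M_x=\{A: Aw=z\},\qquad E_x=\operatorname{span}\{b(A,w):A\in M_x\}.
\]
The space $E_x$ depends rationally on $[x]\in\PP^n$. To see this, solve $Aw=z$ for the initial column of $A$ and expand $b(A,w)$ as a polynomial in the other entries of $A$. The coefficients are rational in $x$, and they span $E_x$.

\begin{lemma}\label{lem:span}
Let $P$ be a general $(k-c+1)$-plane and $x=(w,z)$ a general point of $P$. Then $E_x$ is spanned by the vectors $b(A,w)$ with $\Lambda_A\supset P$.
\end{lemma}

\begin{proof}
For a $c\times(k+1)$ matrix $B$, let $\partial_B$ denote differentiation in the variable $A$ in the direction $B$. Let $T=T(A,w)$ be the span of the values at $(A,w)$ of $b$ and of all $\partial_Bb$ with $Bw=0$. We work on the dense open set where $w_0\neq0$, $b\neq0$ and $\dim T$ is maximal.

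As in Section \ref{sec:lift}, each of the derivations
\[
D_{\alpha j}=w_0\frac{\partial}{\partial a_{\alpha j}}-w_j\frac{\partial}{\partial a_{\alpha0}},\qquad 1\leq\alpha\leq c,\quad 1\leq j\leq k,
\]
takes $b$ to a family of quadratic syzygies. At $(A,w)$, they are the derivatives along rank one matrices which form a basis of $\{B:Bw=0\}$. Since $2c+1<d-1$, Lemma \ref{lem:rank} shows that $b$ and any $c$ of the $D_{\alpha j}b$ have dependent values. So $T$ is spanned by $b$ and at most $c-1$ of the $D_{\alpha j}b$. The corresponding rank one matrices all vanish on some subspace $U\subset\CC^{k+1}$ of codimension $c-1$ containing $w$. For this $U$,
\begin{equation}\label{tangent}
\text{$T$ is spanned by $b$ and the $\partial_Bb$ with $B|_U=0$.}
\end{equation}
The triples $(A,w,U)$ with $w\in U$ form an irreducible variety on which \eqref{tangent} is an open condition. So \eqref{tangent} holds for a general triple. Such a triple gives a general pair $x\in P$, namely $x=(w,Aw)$ and $P=\PP\{(u,Au):u\in U\}$.

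Let $M_P=A+\{B:B|_U=0\}\subset M_x$; it parametrizes the planes $\Lambda_{A'}$ containing $P$. Consider
\[
\psi:\CC\times M_x\to\CC^{n+1},\qquad (t,A')\mapsto t\,b(A',w).
\]
For $t\neq0$, the derivative of $\psi$ has image $T(A',w)$. So the closure of the image of $\psi$ is irreducible of dimension $\dim T$. By \eqref{tangent}, the image of $\CC\times M_P$ already has this dimension. The two images therefore have the same closure, and hence the same span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Suppose $\phi_k$ is not generically finite. By Lemma \ref{lem:moduli}, there is a nonzero family $b$ of linear syzygies. Let $r\geq1$ be the dimension of $E_x$ for general $x$, and let $P$ be a general plane of dimension $p=k-c+1\geq1$. By Lemma \ref{lem:span}, we can choose planes $\Lambda_{A_1},\dots,\Lambda_{A_r}$ containing $P$ such that the linear syzygies $s^i=b(A_i,\cdot)|_P$ give a basis of $E_x$ for general $x\in P$. Since $n-p+1=2c<d-1$, Lemma \ref{lem:rank} forces $r<2c$.

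Fix a general subspace $N\subset\CC^{n+1}$ of codimension $r-1$. Then $x\mapsto E_x\cap N$ is a rational map $\PP^n\dashrightarrow\PP^n$. On a general $P$ it is given by the syzygy $s_N$ of \eqref{cramer}, which has degree $r$. By Lemma \ref{lem:degree}, $\PP^n$ carries a nonzero syzygy of degree at most $r<d-1$. This contradicts \eqref{koszul}.
\end{proof}

\appendix
\section{Quartics and cubics}\label{app}

Here we lower the degree bound in Theorem \ref{thm:hyp}. Nothing in this appendix is used above.

\begin{theorem}\label{thm:low}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$. If $d=4$ and $n\geq3$, or if $d=3$ and $n\geq5$, then $\phi$ is generically finite.
\end{theorem}

Maximal rank is known for smooth cubic surfaces (see \cite{INT26}) and cubic threefolds \cite{AR19,Bea25a}. Together with our theorems, this shows that $\phi$ has maximal rank for every smooth complex hypersurface of degree at least $3$.

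We take $k=n-1$, and for general $A$ we put $C=\CC[w]/(f_0,\dots,f_{n-1})$. This is an Artinian complete intersection. Hence its socle, the annihilator of $C_1$, is one-dimensional and lies in the top degree $n(d-2)$, and multiplication into that degree is a perfect pairing \cite[Chapter 21]{Eis95}.

\begin{proof}[Proof of Theorem \ref{thm:low} for $d=4$]
Let $b$ be a nonzero family of linear syzygies. The proof of Theorem \ref{thm:hyp} used $d\geq5$ only to obtain \eqref{key}, so we need only prove that identity.

Write $\partial_j=\partial/\partial a_j$ for $0\leq j\leq n-1$. Differentiating $b\cdot f=0$ gives $(\partial_jb)\cdot f=-w_jG$, where $G=\sum_i b_i\,(\partial F_i/\partial x_n)(w,Aw)$ is a cubic in $w$. The quadratic vectors $u_j=b_n\partial_jb-(\partial_jb_n)b$ have last entry zero, and $u_j\cdot f=-w_jb_nG$. So $b_nG$ lies in the socle of $C$. Its degree is $4<2n$, so it vanishes in $C$; that is, $b_nG=v\cdot f$ for a linear vector $v$ with last entry zero. By \eqref{last}, $u_j+w_jv=0$ for all $j$. Therefore
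\[
b_nD_jb-(D_jb_n)b=w_0u_j-w_ju_0=0.\qedhere
\]
\end{proof}

Producing a socle element by moving the hyperplane is the idea of the Socle Lemma \cite{HU93}. For cubics, we follow \cite{BMMN26} in using that lemma itself. It states the following. Let $R$ be a finitely generated graded module over $\CC[x_0,\dots,x_n]$ and let $\ell$ be a general linear form. If $\ell$ kills a nonzero element of $R_j$, then $R/\ell R$ has a nonzero socle element of degree at most $j$.

\begin{proof}[Proof of Theorem \ref{thm:low} for $d=3$]
If $V\subset C_1$ has dimension $q$, then $C/(V)$ is a quotient of a complete intersection of $n-q$ quadrics in $n-q$ variables. The annihilator of $V$ in $C_j$ is dual to $(C/(V))_{n-j}$. Hence
\begin{equation}\label{ann}
\text{the annihilator of $V$ is zero in degrees below $q$, and has dimension at most $1$ in degree $q$.}
\end{equation}

Suppose $\phi$ is not generically finite, and let $s$ be a nonzero linear syzygy on a general hyperplane $\Lambda_A=V(\ell)$. Viewing the entries of $s$ as forms in $w$, write $s\cdot\nabla F=\ell Q$. The quadric $Q$ is nonzero in $R=\CC[x]/(F_0,\dots,F_n)$. Otherwise $Q=\gamma\cdot\nabla F$ for a constant vector $\gamma$, and $s-\ell\gamma$ would contradict \eqref{koszul}. Put $g=f_n$. By the Socle Lemma, $R/\ell R=C/(g)$ has a nonzero socle element, represented by a homogeneous $h\in C$ of degree at most $2$. If $\deg h\leq1$, then $h$ is killed in $C$ by at least $n-1$ independent linear forms, contrary to \eqref{ann}. So
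\[
h\in C_2\setminus\CC g,\qquad C_1h\subset C_1g.
\]

Let $V=\{L\in C_1:Lg=0\}$. It contains $s_n$, which is nonzero by \eqref{last}. For $L\in V$, the element $Lh$ lies in the socle of $C$ and has degree $3<n$, so it is zero. Thus $V$ kills both $g$ and $h$. Since $h\neq0$, \eqref{ann} gives $V\neq C_1$, so $g\neq0$. Then $g$ and $h$ are independent, and \eqref{ann} gives $\dim V=1$.

Define an endomorphism $\alpha$ of $C_1/V$ by $Lh=\alpha(L)g$. Choose an eigenvector $L_1$ with eigenvalue $\lambda$, and replace $h$ by $h-\lambda g$, so that $L_1h=0$. By \eqref{ann}, at most two independent linear forms kill $h$. So $\alpha$ now has a one-dimensional kernel, and its rank is $n-2$. The nonzero element $L_1g\in C_3$ is killed by $V$. It is also killed by the image of $\alpha$, because $\alpha(L)L_1g=LL_1h=0$. These give $n-1\geq4$ independent linear forms, contradicting \eqref{ann}.
\end{proof}

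\end{document}
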